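\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Explicit representations of deformed algebras]{Explicit representations of deformed convolution algebras and Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fourier algebra, convolution algebra, operator algebra}
\subjclass[2020]{Primary 43A20, 43A30; Secondary 47L30, 47L25}

\begin{abstract}
In this paper we give an elementary proof of the theorems of Lee and Youn on when deformed convolution algebras of compact groups and deformed Fourier algebras of discrete groups are isomorphic to operator algebras. If the deformation is square integrable, a single $3\times 3$ triangular matrix provides the isomorphism in both settings. For the converse we multiply an orthonormal row by an orthonormal column and estimate a fourth moment. No abstract characterization of operator algebras and no operator space tensor product is needed.
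\end{abstract}

\maketitle

\section{Introduction}

The convolution algebra $L^1(G)$ and the Fourier algebra $A(G)$ of a locally compact group $G$ can often be turned into operator algebras by strengthening their norms, and the amount of strengthening required carries information about $G$. A Banach algebra is said to be {\it representable as an operator algebra} if it admits a bounded isomorphism, with bounded inverse, onto a closed subalgebra of $B(K)$ for a Hilbert space $K$. It is {\it completely representable} if it is also an operator space and both maps can be taken completely bounded. For weighted algebras these properties were studied by Lee/Samei/Spronk (\cite{LSS}) and Ghandehari/Lee/Samei/Spronk (\cite{GLSS}).

Lee and Youn (\cite{LY}) introduced the deformed algebras $L^1_\mu(G)=\mu*L^1(G)$ and $A_w(G)=w\cdot A(G)$, for which the exact thresholds can be found. Their two main theorems are the following. The measures $\nu_\alpha$, whose Fourier coefficients decay polynomially, are described in Section \ref{subsec-Lie}. The functions $W_\alpha$ and $w_t$, which decay polynomially and exponentially in the word length, are described in Section \ref{subsec-fg}.

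\begin{thma}
For a compact connected Lie group $G$ of real dimension $d(G)$, representability and complete representability of $L^1_{\nu_\alpha}(G)$ as an operator algebra are both equivalent to $\alpha>\frac{d(G)}{2}$.
\end{thma}

\begin{thmb}
Let $G$ be $\z^n$, a finitely generated Coxeter group or a hyperbolic group.
\begin{enumerate}
\item If $G$ has polynomial growth of order $k_0$, then $A_{W_\alpha}(G)$ is completely representable as an operator algebra exactly when $\alpha>\frac{k_0}{2}$.
\item If $G$ has exponential growth with rate $\lambda$, then $A_{w_t}(G)$ is completely representable as an operator algebra for $t>\frac{\log\lambda}{2}$, and is not for $t<\frac{\log\lambda}{2}$.
\end{enumerate}
\end{thmb}

Both come from square-integrability criteria valid for all compact groups and all discrete groups (\cite[Theorems 4.4 and 5.4]{LY}). The proof of these criteria in \cite{LY} starts from Blecher's characterization of operator algebras (\cite{B95}), which turns the problem into one about a co-multiplication with values in an extended Haagerup tensor product. Sufficiency is obtained by factorizing Fourier series in that tensor product. For necessity the tensor product is embedded in a space of normal completely bounded maps, and then theorems of Helgason (\cite{Hel}) and Lust-Piquard (\cite{Piq}) are applied. For Lie groups and discrete groups, \cite[Remarks 4.7 and 5.5]{LY} offer another last step, based on cotype 2 and, in the Lie case, on a lower bound for $L^1$-norms of characters. Youn (\cite{Y}) later extended Helgason's theorem to compact quantum groups of Kac type, using non-commutative Khintchine inequalities, and studied complete representability of undeformed convolution algebras of compact quantum groups.

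The present paper proves both criteria in full (Theorems \ref{thm-compact} and \ref{thm-discrete}), and with them Theorems A and B, directly from the definition of representability. This has three advantages. First, the representation is explicit. It is the matrix \eqref{eq-rho}, which serves compact and discrete groups at once and is checked by one matrix multiplication, without Fourier series. Secondly, Blecher's theorem, the tensor products and the co-multiplication disappear from the converse as well, where the one-line estimate of Proposition \ref{prop-test} takes their place. Thirdly, the results on Fourier coefficients, cotype and characters mentioned above are all replaced by one short moment computation. Apart from textbook facts we quote only Weyl's law and the growth of balls in groups of polynomial growth, and these serve only to decide when a numerical series converges.

Several of the ideas have earlier sources. Lemma \ref{lem-row} is a predual form of the Bessel-type estimates in \cite{LY}, and the choice of unitary matrices and phases as test data is also taken from there. The fourth moment method goes back to Littlewood (\cite{Lit}). Its use on products of unitary groups is due to Helgason (\cite{Hel}) and Fig\`a-Talamanca/Rider (\cite{FR}), and it is standard in the non-commutative setting as well (see \cite{HM}). Block triangular matrices are a familiar means of realizing a product on a Hilbert space. Compare \cite{BRS, KP} for products of the form $xzy$, and \cite{BLM} for the pointwise product on $\ell^2$.

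Section 2 fixes notation and contains the moment computation. Section 3 gives the representation and the basic estimate for the converse. Compact groups and Theorem A are treated in Section 4, discrete groups and Theorem B in Section 5.

\section{Preliminaries}

\subsection{Operator spaces}

We use three basic facts, for which we refer to \cite{ER}.
\begin{enumerate}
\item[(O1)] Every operator space admits a linear complete isometry into some $B(K)$.
\item[(O2)] The norm of a rectangular matrix $[a_{ij}]$ over the predual of a von Neumann algebra $\M$ is the cb-norm of the map $x\mapsto[\la x,a_{ij}\ra]$ on $\M$.
\item[(O3)] A bounded linear map from an operator space into a commutative $C^*$-algebra has cb-norm equal to its norm. By taking adjoints, the same holds for a bounded linear map from $L^1(G)$ into an operator space.
\end{enumerate}

\subsection{The deformed algebras}

We treat two settings together, with the following notation. Haar measure on a compact group has mass 1, and $\lambda_g$ denotes left translation by $g$ on $\ell^2(G)$.

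\begin{center}
\begin{tabular}{lcccccc}
\toprule
$G$ & $\A$ & product & $\M=\A^*$ & $H$ & $\Omega$ & $\theta$\\
\midrule
compact & $L^1(G)$ & convolution & $L^\infty(G)$ & $L^2(G)$ & $1_G$ & $\mu\in M(G)$\\
discrete & $A(G)$ & pointwise & $VN(G)$ & $\ell^2(G)$ & $\delta_e$ & $w\in M_{cb}A(G)$\\
\bottomrule
\end{tabular}
\end{center}

The product is written by juxtaposition, and the dualities are given by $\la x,a\ra=\int_G x(g)a(g)\,dg$ and $\la\lambda_g,a\ra=a(g)$, respectively. The algebra $\M$ acts on the Hilbert space $H$, and $H$ is contractively contained in $\A$. Writing $(\cdot\,|\,\cdot)$ for the inner product, linear in the first variable, we have
\begin{equation}\label{eq-pairing}
\la x,\xi\ra=(x\Omega\,|\,\bar\xi)=(x\xi'\,|\,\Omega),\qquad x\in\M,\ \xi\in H.
\end{equation}
Here $\xi'=\xi$ in the compact setting, and $\xi'(g)=\xi(g^{-1})$ in the discrete setting, where it is enough to check \eqref{eq-pairing} for $x=\lambda_g$. By Young's inequality, respectively by $\|a\|_\infty\le\|a\|_{A(G)}$, we also have
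\begin{equation}\label{eq-ideal}
\|a\xi\|_H\le\|a\|_\A\|\xi\|_H,\qquad \|\xi a\|_H\le\|a\|_\A\|\xi\|_H,\qquad a\in\A,\ \xi\in H.
\end{equation}

In \cite{LY} the multiplier $a\mapsto\theta a$ is assumed to be injective, with dense range and norm 1. The deformed algebra $L^1_\mu(G)$ or $A_w(G)$ is its range, with the operator space structure that makes $a\mapsto\theta a$ a complete isometry. Since $(\theta a)(\theta b)=\theta(a\theta b)$, this algebra is the same as
$$\A_\theta:=\text{the operator space $\A$ with the product } (a,b)\mapsto a\theta b.$$
We work with $\A_\theta$, and will not need the three assumptions on the multiplier.

\subsection{A moment estimate and a summation formula}

For an element $x$ of a unital $C^*$-algebra with a tracial state $\tau$, put $\|x\|_p=\tau(|x|^p)^{1/p}$.

\begin{lem}\label{lem-moment}
Suppose that $\|x_i\|_4^4\le 2\|x_i\|_2^4$ for $1\le i\le n$, and let $\eps_1,\dots,\eps_n$ be independent and uniformly distributed on the unit circle. Then
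$$\Big(\sum_i\|x_i\|_2^2\Big)^{1/2}\le 2\,\E\Big\|\sum_i\eps_ix_i\Big\|_1.$$
\end{lem}
\begin{proof}
Put $X=\sum_i\eps_ix_i$ and $\sigma^2=\sum_i\|x_i\|_2^2=\E\tau(|X|^2)$. When we expand $\E\tau(X^*XX^*X)$, only the terms $\tau(x_i^*x_i\,x_k^*x_k)$ and $\tau(x_i^*x_kx_k^*x_i)=\tau(x_ix_i^*\,x_kx_k^*)$ survive. By the Cauchy--Schwarz inequality each has modulus at most $\|x_i\|_4^2\|x_k\|_4^2\le 2\|x_i\|_2^2\|x_k\|_2^2$. Hence $\E\tau(|X|^4)\le4\sigma^4$. H\"older's inequality for the averaged spectral distribution of $|X|$ now gives
$$\sigma^6\le\big(\E\tau(|X|)\big)^2\,\E\tau(|X|^4)\le 4\sigma^4\big(\E\|X\|_1\big)^2,$$
and the claim follows.
\end{proof}

Next let $(r_i)$ be a family in $[1,\infty)$ and $N(R)=\#\{i:r_i\le R\}$. For $\alpha>0$, Tonelli's theorem gives $\sum_ir_i^{-2\alpha}=2\alpha\int_1^\infty N(R)R^{-2\alpha-1}dR$. Writing $\asymp$ for equivalence up to positive constants on $[1,\infty)$, we conclude that
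\begin{equation}\label{eq-count}
\text{if } N(R)\asymp R^k,\quad\text{then}\quad\sum_ir_i^{-2\alpha}<\infty\iff\alpha>\frac k2.
\end{equation}

\section{Construction of the representation and a necessary condition}

Both directions rest on the next observation.

\begin{lem}\label{lem-row}
If $e_1,\dots,e_n$ are orthonormal in $H$, then the row and the column with entries $e_1,\dots,e_n$ have norm at most $1$ in $M_{1,n}(\A)$ and $M_{n,1}(\A)$, respectively.
\end{lem}
\begin{proof}
By \eqref{eq-pairing}, the row is the map $x\mapsto[(xe_i'\,|\,\Omega)]_i\in M_{1,n}$ and the column is the map $x\mapsto[(x\Omega\,|\,\bar e_i)]_i\in M_{n,1}$. The systems $(e_i')$ and $(\bar e_i)$ are orthonormal and $\Omega$ is a unit vector. So both maps have the form $x\mapsto V^*xW$ with isometries $V$ and $W$, and (O2) applies.
\end{proof}

\begin{prop}\label{prop-rep}
If $\theta\in H$, then $\A_\theta$ is completely representable as an operator algebra.
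\end{prop}
\begin{proof}
Take a linear complete isometry $j:\A\to B(K)$ by (O1). For $a\in\A$ and $\xi\in H$ we define operators between the Hilbert spaces $K$ and $H\otimes K$ by
\begin{align*}
L(a)(\eta\otimes k)&=a\eta\otimes k, & T(\xi)k&=\xi\otimes k,\\
R(a)(\eta\otimes k)&=\eta a\otimes k, & J(\eta\otimes k)&=j(\eta)k.
\end{align*}
The linear maps $L$ and $R$ are contractive by \eqref{eq-ideal}. They are completely contractive by (O3), since either their domain is $L^1(G)$ or their range lies in $\ell^\infty(G)\otimes 1$. For orthonormal $e_1,\dots,e_n$, the restriction of $J$ to $\mathrm{span}\{e_1,\dots,e_n\}\otimes K\cong K^n$ is the row $[\,j(e_1)\ \cdots\ j(e_n)\,]$. Thus $J$ extends to a contraction by Lemma \ref{lem-row}.

On $K\oplus(H\otimes K)\oplus K$ we set
\begin{equation}\label{eq-rho}
\rho(a)=\begin{bmatrix}0&JL(a)&j(a)\\0&L(\theta a)&T(\theta a)\\0&0&0\end{bmatrix},\qquad a\in\A.
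\end{equation}
The definitions give $L(a)L(b)=L(ab)$, $L(a)T(\xi)=T(a\xi)$ and $JT(\xi)=j(\xi)$. Therefore
$$\rho(a)\rho(b)=\begin{bmatrix}0&JL(a)L(\theta b)&JL(a)T(\theta b)\\0&L(\theta a)L(\theta b)&L(\theta a)T(\theta b)\\0&0&0\end{bmatrix}=\rho(a\theta b).$$
Each entry of \eqref{eq-rho} is completely bounded as a function of $a$, because $L(\theta a)=L(\theta)L(a)$ and $T(\theta a)=R(a)T(\theta)$. Hence $\rho$ is a completely bounded homomorphism on $\A_\theta$. Its upper right corner is the complete isometry $j$, so $\rho$ is injective, has closed range, and has a completely contractive inverse.
\end{proof}

\begin{prop}\label{prop-test}
Suppose that $\A_\theta$ is completely representable as an operator algebra, or that $G$ is compact and $\A_\theta=L^1_\mu(G)$ is representable as an operator algebra. Then there is a constant $C$ such that
\begin{equation}\label{eq-test}
\Big\|\sum_{i=1}^ne_i\theta f_i\Big\|_\A\le C
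\end{equation}
for all $n$ and all orthonormal systems $(e_i)_{i=1}^n$ and $(f_i)_{i=1}^n$ in $H$.
\end{prop}
\begin{proof}
Let $\rho$ be the given isomorphism onto an operator algebra. It is completely bounded, by hypothesis or by (O3). The operator $\sum_i\rho(e_i)\rho(f_i)$ is a row times a column, so Lemma \ref{lem-row} gives
$$\Big\|\sum_ie_i\theta f_i\Big\|_\A\le\|\rho^{-1}\|\,\Big\|\sum_i\rho(e_i)\rho(f_i)\Big\|\le\|\rho^{-1}\|\,\|\rho\|_{cb}^2,$$
and we take the last number as $C$.
\end{proof}

\section{Representability of deformed convolution algebras on compact groups}

Throughout this section $G$ is compact. For $\pi\in\widehat G$ we write $d_\pi$ for the dimension of $\pi$ and, following \cite{LY}, $\widehat\mu(\pi)=\int_G\pi(z^{-1})^t\,d\mu(z)$. The measure $\mu$ is {\it central} if every $\widehat\mu(\pi)$ is a scalar matrix $c_\pi I$.

\subsection{The general case}

\begin{thm}\label{thm-compact}
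Consider the following conditions.
\begin{enumerate}
\item $\mu\in L^2(G)$.
\item $L^1_\mu(G)$ is completely representable as an operator algebra.
\item $L^1_\mu(G)$ is representable as an operator algebra.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and all three are equivalent if $\mu$ is central.
\end{thm}
\begin{proof}
Proposition \ref{prop-rep} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Assume (3), with $\widehat\mu(\pi)=c_\pi I$, so that $\mu*\pi_{ij}=c_\pi\pi_{ij}$. Fix a finite set $F\subseteq\widehat G$ and let $\U=\prod_{\pi\in F}\U(d_\pi)$ be the product of the corresponding unitary groups. For $U=(U_\pi)\in\U$, the two systems
$$e_{\pi ij}=\sqrt{d_\pi}\,[U_\pi\pi(\cdot)]_{ij},\qquad f_{\pi ij}=\sqrt{d_\pi}\,\pi_{ji},\qquad\pi\in F,\ 1\le i,j\le d_\pi,$$
are orthonormal by the Schur relations, and
$$\sum_{i,j}(e_{\pi ij}*\mu*f_{\pi ij})(g)=c_\pi d_\pi\int_G\Tr\big(U_\pi\pi(h)\pi(h^{-1}g)\big)\,dh=c_\pi d_\pi\Tr(U_\pi\pi(g)).$$
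Thus \eqref{eq-test} reads
$$\int_G\Big|\sum_{\pi\in F}c_\pi d_\pi\Tr(U_\pi\pi(g))\Big|\,dg\le C.$$
We integrate this over $\U$. By invariance of the Haar measure of $\U$, we may replace $U_\pi\pi(g)$ by $\eps_\pi U_\pi$ for any scalars $\eps_\pi$ of modulus 1. Hence the functions $x_\pi(U)=c_\pi d_\pi\Tr U_\pi$ satisfy
$$\Big\|\sum_{\pi\in F}\eps_\pi x_\pi\Big\|_{L^1(\U)}\le C.$$

The standard representation of $\U(d)$ is irreducible. For $d\ge2$ its tensor square is the sum of two inequivalent irreducible representations, the symmetric and the exterior square. Orthogonality of characters therefore gives
$$\int_{\U(d)}|\Tr V|^2\,dV=1,\qquad\int_{\U(d)}|\Tr V|^4\,dV\le2,$$
and this is also true for $d=1$. So Lemma \ref{lem-moment} applies to the elements $x_\pi\in C(\U)$ and yields $\sum_{\pi\in F}d_\pi^2|c_\pi|^2\le4C^2$. As $F$ is arbitrary, the Plancherel theorem provides a function in $L^2(G)$ with the same Fourier coefficients as $\mu$, which proves (1).
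\end{proof}

\subsection{The case of compact connected Lie groups}\label{subsec-Lie}

Let $G$ be a compact connected Lie group with a bi-invariant Riemannian metric. The positive Laplacian acts on the $d_\pi^2$ matrix coefficients of $\pi$ by a scalar $\kappa_\pi\ge0$, and the heat kernel measures $\mu_t$ satisfy $\widehat{\mu_t}(\pi)=e^{-t\kappa_\pi}I$. For $\alpha>0$, the measure in Theorem A is the central probability measure
$$\nu_\alpha=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{-t}\mu_t\,dt,\qquad\widehat{\nu_\alpha}(\pi)=(1+\kappa_\pi)^{-\alpha/2}I.$$
Weyl's law (see \cite{Ch}) states that on a closed Riemannian manifold of dimension $d$, the number of Laplace eigenvalues not exceeding $R^2$, counted with multiplicity, is asymptotic to a positive multiple of $R^d$.

\begin{proof}[Proof of Theorem A]
By Theorem \ref{thm-compact}, either kind of representability is equivalent to $\sum_\pi d_\pi^2(1+\kappa_\pi)^{-\alpha}<\infty$. By Weyl's law, the family of numbers $(1+\kappa_\pi)^{1/2}$, each repeated $d_\pi^2$ times, has counting function $N(R)\asymp R^{d(G)}$. Now apply \eqref{eq-count}.
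\end{proof}

\section{Representability of deformed Fourier algebras on discrete groups}

From now on $G$ is discrete, and $\tau(x)=(x\delta_e\,|\,\delta_e)$ is the canonical tracial state on $VN(G)$.

\begin{thm}\label{thm-discrete}
Complete representability of $A_w(G)$ as an operator algebra is equivalent to $w\in\ell^2(G)$.
\end{thm}
\begin{proof}
If $w\in\ell^2(G)$, we apply Proposition \ref{prop-rep}. Conversely, assume complete representability, and fix a finite set $F\subseteq G$ and scalars $\eps_g$ of modulus 1. Applying \eqref{eq-test} to $e_g=\eps_g\delta_g$ and $f_g=\delta_g$, we find that $a=\sum_{g\in F}\eps_gw(g)\delta_g$ has norm at most $C$ in $A(G)$. Evaluation at each $\lambda_h$ shows that $a$ is the functional $\tau(\,\cdot\,X)$, where
$$X=\sum_{g\in F}\eps_gw(g)\lambda_g^*.$$
With the polar decomposition $X=v|X|$ we get $\|X\|_1=\tau(v^*X)=\la v^*,a\ra\le C$. The elements $x_g=w(g)\lambda_g^*$ satisfy $\|x_g\|_2=\|x_g\|_4=|w(g)|$, so Lemma \ref{lem-moment} gives $\sum_{g\in F}|w(g)|^2\le4C^2$. As $F$ is arbitrary, $w\in\ell^2(G)$.
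\end{proof}

\subsection{The case of finitely generated groups}\label{subsec-fg}

Let $G$ be as in Theorem B, with word length $|\cdot|$ (taken with respect to the standard generators for $\z^n$ and Coxeter groups) and balls $B(n)=\{g:|g|\le n\}$. For $t,\alpha>0$, the functions in Theorem B are
$$w_t(g)=e^{-t|g|},\qquad W_\alpha(g)=\frac1{M(1+|g|)^\alpha},$$
where $M=\sup_{t>0}\|w_t\|_{M_{cb}A(G)}$. This supremum is finite for the groups in question (see \cite{BJS, Oz}), and so $W_\alpha=\frac{1}{M\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t}w_t\,dt$ also lies in $M_{cb}A(G)$. These facts are needed only for the algebras to be defined.

If $G$ has polynomial growth of order $k_0$, then $|B(n)|\asymp n^{k_0}$ by the theorems of Gromov (\cite{Gro}) and Bass (\cite{Bass}). The exponential growth rate is by definition $\lambda=\lim_n|B(n)|^{1/n}$.

\begin{proof}[Proof of Theorem B]
By Theorem \ref{thm-discrete} we only have to decide when $W_\alpha$ and $w_t$ are square summable. Part (1) follows from \eqref{eq-count} with $r_g=1+|g|$. For part (2), put $q=e^{-2t}$. Then
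$$\sum_{g\in G}w_t(g)^2=\sum_{g\in G}q^{|g|}=(1-q)\sum_{n\ge0}|B(n)|\,q^n.$$
By the root test this converges if $q\lambda<1$ and diverges if $q\lambda>1$, that is, for $t>\frac{\log\lambda}2$ and $t<\frac{\log\lambda}2$, respectively.
\end{proof}

\end{document}
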